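\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\iprod}[1]{\langle#1\rangle}

\title[Well-posedness and sharp smoothing]{Well-posedness and sharp smoothing
for time-fractional advection-diffusion-reaction equations with measurable
coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
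We study linear, time-fractional advection-diffusion-reaction equations of
order $0<\alpha\le1$ whose coefficients, including the diffusivity, are only
bounded and measurable in space and time. We show that the initial-boundary
value problem is well-posed in $C([0,T];L_2)$, uniformly as $\alpha\to1$. We
then give a condition on $\alpha$, $s$ and the ellipticity contrast that is
necessary and sufficient for an $H^s$ smoothing estimate with a dimension-free
constant. In each fixed dimension $d\ge2$, the pointwise-in-time gradient
estimate holds for all such coefficients if and only if $\alpha\le2/3$.

\medskip
\noindent\textit{MSC 2010}: 35R11, 35R05, 35B45, 35B65, 35D30.

\noindent\textit{Key Words and Phrases}: fractional PDE, weak solution,
time-dependent diffusivity, weighted estimate, ellipticity threshold.
\end{abstract}

\maketitle

\section{Introduction}

Consider the linear, time-fractional problem
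\begin{equation}\label{eq:pde}
\partial_tu-\nabla\cdot\bigl(\kappa\nabla\partial_t^{1-\alpha}u
 -\vec F\partial_t^{1-\alpha}u-\vec Gu\bigr)+a\partial_t^{1-\alpha}u+bu=g
\quad\text{in $\Omega\times(0,T]$,}
\end{equation}
together with the boundary and initial conditions
\begin{equation}\label{eq:bc}
u=0\quad\text{on $\partial\Omega$,}\qquad u(\cdot,0)=u_0.
\end{equation}
Here $0<\alpha\le1$, and $\Omega\subseteq\R^d$ is any bounded open set. The
Riemann--Liouville derivative is $\partial_t^{1-\alpha}=\partial_t\FI^\alpha$,
where $\FI^\mu$ is Laplace convolution with
$\omega_\mu(t)=t^{\mu-1}/\Gamma(\mu)$ and $\FI^0$ is the identity. All functions
are real-valued, and $\|\cdot\|$ and $\iprod{\cdot,\cdot}$ denote the norm and
inner product of $L_2(\Omega)$. Our only standing assumption on the coefficients
is that
\begin{equation}\label{eq:coeff}
\begin{gathered}
\text{$\kappa$, $\vec F$, $\vec G$, $a$, $b$ are bounded and measurable on
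$\Omega\times(0,T)$,}\\
\xi\cdot\kappa(x,t)\xi\ge\kappa_{\min}|\xi|^2\quad\text{for $\xi\in\R^d$, with
$\kappa_{\min}>0$.}
\end{gathered}
\end{equation}
The matrix $\kappa$ need not be symmetric.

The basic well-posedness result for \eqref{eq:pde} is due to McLean, Mustapha,
Ali and Knio \cite[Theorems 4.1 and 4.2]{MMAK}. They take $\alpha<1$ and a
Lipschitz domain, and assume that $\kappa=\kappa(x)$ is symmetric and
independent of time, that $\vec F,\vec G\in C^2([0,T];W^1_\infty(\Omega)^d)$,
that $a,b\in C^1([0,T];L_\infty(\Omega))$ and that $\|g(t)\|\le Mt^{\eta-1}$
with $\eta>0$. For $u_0\in L_2(\Omega)$ they obtain a unique weak solution,
weakly continuous at $t=0$, with
\begin{equation}\label{eq:old}
\|u(t)\|+t^{\alpha/2}\|\nabla u(t)\|\le C\bigl(\|u_0\|+Mt^\eta\bigr)
\quad\text{for $0<t\le T$.}
\end{equation}
Their constant blows up as $\alpha\to1$.

Later work has concentrated on the fractional Fokker--Planck equation, in which
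$\vec G$, $a$ and $b$ vanish. Le, McLean and Stynes \cite{LMS} constructed mild
and classical solutions. McLean and Mustapha \cite{MM} proved bounds like
\eqref{eq:old} uniformly in $\alpha$, provided $\vec F$, $\nabla\cdot\vec F$ and
their time derivatives are bounded. Fritz \cite{Fritz} considered
$\vec F\in L_\infty$, for constant $\kappa$ and $u_0\in H^1_0(\Omega)$. See also
the space-time formulation of Egger, Fritz and Wohlmuth \cite{EFW} for pure
subdiffusion. In all of these papers $\kappa$ is independent of $t$.
Time-dependent diffusivities have been studied for the Caputo form of the
equation, which is then not equivalent to \eqref{eq:pde}; we mention the $L_2$
theory of Zacher \cite{Zacher}, the $L_p$ theory of Dong and Kim \cite{DK}, and
the smoothing estimates of Jin, Li and Zhou \cite{JLZ} for $\kappa$
differentiable in time. When $\alpha=1$, measurable coefficients can destroy
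maximal $L_p$-regularity; see Bechtel, Mooney and Veraar \cite{BMV} and Dong and
Li \cite{DL}.

Our aim is to determine how much of \eqref{eq:old} survives under
\eqref{eq:coeff} alone. Put $v=\partial_t^{1-\alpha}u$ and, as in \cite{MMAK},
define operators with values in $H^{-1}(\Omega)$ by
\[
\iprod{K_1(t)v,w}=\iprod{\kappa\nabla v-\vec Fv,\nabla w}+\iprod{av,w},\qquad
\iprod{K_2(t)u,w}=\iprod{bu,w}-\iprod{\vec Gu,\nabla w}.
\]
The weak form of \eqref{eq:pde}--\eqref{eq:bc} is then
\begin{equation}\label{eq:weak}
u(t)+\int_0^t\bigl(K_1v+K_2u\bigr)\,d\tau=u_0+\int_0^tg\,d\tau,
\qquad u=\FI^{1-\alpha}v.
\end{equation}
Theorem~\ref{thm:exist} shows that \eqref{eq:weak} is well-posed in
$C([0,T];L_2(\Omega))$ for $u_0\in L_2(\Omega)$ and
$g\in L_1((0,T);L_2(\Omega))$, with a stability constant that stays bounded as
$\alpha\to1$.

The gradient bound is more delicate. Let $\kappa_0=\kappa_0(x)$ be a bounded,
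symmetric, uniformly positive-definite matrix. We say that $\kappa$ has
\emph{contrast} $k\in[0,1)$ relative to $\kappa_0$ if, in the operator norm,
\begin{equation}\label{eq:contrast}
\bigl|\kappa_0^{-1/2}\kappa\,\kappa_0^{-1/2}-I\bigr|\le k
\quad\text{almost everywhere.}
\end{equation}
Such a pair $(\kappa_0,k)$ always exists: if $|\kappa|\le\kappa_{\max}$, take
$\kappa_0=(\kappa_{\max}^2/\kappa_{\min})I$ and
$k^2=1-\kappa_{\min}^2/\kappa_{\max}^2$. The setting of \cite{MMAK} is the case
$k=0$. In Section~\ref{sec:prelim} we define an exponent
$\gamma_\alpha(k)\le\alpha k^2$ in terms of the norm of a one-dimensional
integral operator. Write $\|\cdot\|_s$ for the norm of the Sobolev space
$\dot H^s$ between $L_2(\Omega)$ and $H^1_0(\Omega)$, where $0\le s\le1$. Our
main result (Theorems~\ref{thm:smooth} and \ref{thm:sharp}) is that the estimate
\begin{equation}\label{eq:smooth}
\|u(t)\|_s\le C\biggl(t^{-\alpha s/2}\|u_0\|
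 +\int_0^t(t-\tau)^{-\alpha s/2}\|g(\tau)\|\,d\tau\biggr)
\end{equation}
holds if
\begin{equation}\label{eq:cond}
\alpha(1+s)+\gamma_\alpha(k)<2,
\end{equation}
and that, for $k>0$ and in the absence of lower-order terms, \eqref{eq:cond} is
necessary and sufficient for \eqref{eq:smooth} to hold with a constant
independent of $d$ and $\Omega$. In particular:
\begin{itemize}
\item if $\alpha\le2/3$, then \eqref{eq:old} holds under \eqref{eq:coeff} alone;
\item if $\kappa$ is symmetric and independent of $t$, or just continuous in $t$
with values in $L_\infty$, then \eqref{eq:old} holds for every $\alpha<1$, with
no smoothness of $\vec F$, $\vec G$, $a$ or $b$.
\end{itemize}
The value $2/3$ is optimal in every dimension $d\ge2$. For $\alpha>2/3$,
Theorem~\ref{thm:example} gives an explicit diagonal $\kappa$ and a smooth $u_0$
for which $u(1)$ is not even of bounded variation.

We use $v$ as the unknown, as Fritz \cite{Fritz} did for the Galerkin equations.
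In Section~\ref{sec:ref} we estimate the solution of a reference equation with
diffusivity $\kappa_0$, using weights in time that are adapted to the data.
Section~\ref{sec:weak} treats \eqref{eq:weak} as a perturbation of this
equation. That strategy goes back to Meyers \cite{Meyers}, and the use of power
weights to obtain sharp ellipticity conditions is in the spirit of Koshelev
\cite{Koshelev}. The counterexamples are in Section~\ref{sec:sharp}. The first
fits the coefficient to a prescribed self-similar solution, a familiar device
(cf.\ \cite{BMV}). The others exploit positivity of Fourier coefficients, an
idea used by Montgomery-Smith \cite{MS} for a nonlinear equation.

\section{Preliminaries and notations}\label{sec:prelim}

For $\lambda>0$, define in terms of the Mittag-Leffler functions
\[
e_\lambda(t)=E_\alpha(-\lambda t^\alpha)\quad\text{and}\quad
r_\lambda(t)=-e_\lambda'(t)=\lambda t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha).
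\]
Since $x\mapsto E_\alpha(-x)$ is completely monotone \cite{Pollard}, both
functions are positive and decreasing. The Laplace transform of $r_\lambda$ is
$\lambda/(z^\alpha+\lambda)$, so $\int_0^\infty r_\lambda=1$ and
\begin{equation}\label{eq:ident}
e_\lambda+\lambda\omega_\alpha*e_\lambda=1,\qquad
r_\lambda+\lambda\omega_\alpha*r_\lambda=\lambda\omega_\alpha,\qquad
\FI^{1-\alpha}r_\lambda=\lambda e_\lambda.
\end{equation}
By positivity,
\begin{equation}\label{eq:pos}
r_\lambda\le\lambda\omega_\alpha,\qquad
r_\lambda*\omega_\alpha\le\omega_\alpha,\qquad
\lambda e_\lambda*\omega_\alpha\le1.
\end{equation}
Monotonicity gives $\lambda\omega_{\alpha+1}e_\lambda\le1$ and
$\tfrac12tr_\lambda(t)\le e_\lambda(t/2)$. Hence, for $0\le\theta\le1$,
\begin{equation}\label{eq:decay}
e_\lambda(t)\le(\lambda t^\alpha)^{-\theta},\qquad tr_\lambda(t)\le1,\qquad
r_\lambda(t)\le4\lambda^{-1}t^{-1-\alpha}.
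\end{equation}

\begin{lemma}\label{lem:cheb}
If $0<\gamma\le1$, then
$r_\lambda*\omega_\gamma\le\max\{1,\alpha/\gamma\}\,\omega_\gamma$.
\end{lemma}
\begin{proof}
For $\gamma\ge\alpha$, apply $\FI^{\gamma-\alpha}$ to the second inequality in
\eqref{eq:pos}. For $\gamma<\alpha$, the function $\tau\mapsto r_\lambda(t-\tau)$
increases on $(0,t)$ while $\omega_\gamma/\omega_\alpha$ decreases. Chebyshev's
integral inequality for the measure $\omega_\alpha(\tau)\,d\tau$ therefore gives
\[
(r_\lambda*\omega_\gamma)(t)\le(r_\lambda*\omega_\alpha)(t)\,
\frac{\omega_{\gamma+1}(t)}{\omega_{\alpha+1}(t)}
\le\frac\alpha\gamma\,\omega_\gamma(t).\qedhere
\]
\end{proof}

For $0<\gamma\le1$, let $\cY_\gamma=L_2((0,\infty);\sigma^{\gamma-1}d\sigma)$ and
\[
(\cR_\lambda\phi)(\sigma)=\int_\sigma^\infty r_\lambda(z-\sigma)\phi(z)\,dz,
\qquad\cN_\alpha(\gamma)=\|\cR_\lambda\|_{\cY_\gamma\to\cY_\gamma}.
\]
This norm is independent of $\lambda$, because $r_\lambda(t)=\rho r_1(\rho t)$
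when $\lambda=\rho^\alpha$. The next lemma defines the exponent in
\eqref{eq:cond}; we also put $\gamma_\alpha(0)=0$.

\begin{lemma}\label{lem:gamma}
For $0<k<1$, the equation $k\cN_\alpha(\gamma)=1$ has exactly one root
$\gamma=\gamma_\alpha(k)$ in $(0,1]$, and
\[
r_1(2)^2k^2\le\gamma_\alpha(k)\le\alpha k^2.
\]
If $\gamma>\gamma_\alpha(k)$, then $k\cN_\alpha(\gamma)<1$. If
$\gamma=\gamma_\alpha(k)$, then $\cR_1$ attains its norm at a non-negative
function.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $(\cR_1\phi)^2\le\cR_1(\phi^2)$. We
integrate this against $\omega_\gamma$ and use Lemma~\ref{lem:cheb}. For a lower
bound, we test $\cR_1$ on the indicator function of $(1,2)$. The result is
\begin{equation}\label{eq:Nbounds}
r_1(2)^2/\gamma\le\cN_\alpha(\gamma)^2\le\max\{1,\alpha/\gamma\}.
\end{equation}
On $\cY_\gamma$, the operator $\cR_1$ is unitarily equivalent to the operator
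$T_\gamma$ on $L_2(0,\infty)$ with kernel
$(z/\sigma)^{(1-\gamma)/2}r_1(z-\sigma)$ for $z>\sigma$. The squared
Hilbert--Schmidt norm of $T_\gamma-T_{\gamma'}$ equals
\[
\int_0^\infty zr_1(z)^2\,dz\int_0^\infty\Bigl[(1+\sigma^{-1})^{(1-\gamma)/2}
 -(1+\sigma^{-1})^{(1-\gamma')/2}\Bigr]^2\,d\sigma.
\]
This is finite by \eqref{eq:decay}, and tends to zero as $\gamma'\to\gamma$.
Thus $\cN_\alpha$ is continuous, and \eqref{eq:Nbounds} shows that a root exists
and obeys the stated bounds.

Moreover, $T_\gamma^*T_\gamma$ is a compact perturbation of $T_1^*T_1$, whose
norm is at most $1$. So if $\cN_\alpha(\gamma)>1$, then $\cN_\alpha(\gamma)^2$ is
an eigenvalue of $T_\gamma^*T_\gamma$ and the norm is attained. The kernel is
positive, so the maximizer may be taken non-negative. The kernel also increases
strictly as $\gamma$ decreases, so in this case
$\cN_\alpha(\gamma')>\cN_\alpha(\gamma)$ for all $\gamma'<\gamma$. The remaining
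claims follow.
\end{proof}

\begin{remark}
For $\alpha=1$ the exponent is explicit. Let $c=(1-\gamma)/(1+\gamma)$ and
$\phi(\sigma)=\sigma e^{-c\sigma}$, where $\gamma<1$. Direct integration gives
$\cR_1^*\cR_1\phi=(4\gamma)^{-1}(1+\gamma)^2\phi$ in $\cY_\gamma$, and Schur's
test then yields $\cN_1(\gamma)=(1+\gamma)/(2\sqrt\gamma)$. In terms of the
ellipticity ratio $\Theta=(1+k)/(1-k)$, condition \eqref{eq:cond} becomes
$s<4\sqrt\Theta/(1+\sqrt\Theta)^2$.
\end{remark}

We next introduce the weights. A \emph{gauge} is a finite, positive Borel
measure $m$ on $[0,T]$ with $m(\{0\})>0$. We write $|m|$ for its mass, and
\[
h(t)=h_m(t)=(\omega_\alpha*m)(t)=\int_{[0,t)}\omega_\alpha(t-\tau)\,dm(\tau).
\]
Since $\omega_\alpha$ is non-increasing,
\begin{equation}\label{eq:h}
h(t)\ge\omega_\alpha(T)\,m[0,t)\quad\text{and}\quad
\int_0^th\,d\tau\le\omega_{\alpha+1}(t)|m|,
\end{equation}
and \eqref{eq:pos} implies that
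\begin{equation}\label{eq:super}
r_\lambda*m\le\lambda h,\qquad r_\lambda*h\le h,\qquad
(\lambda e_\lambda*h)(t)\le m[0,t).
\end{equation}
The unit point mass at $t=0$ is denoted by $\dirac$.

\section{The reference equation}\label{sec:ref}

Let $A=-\nabla\cdot(\kappa_0\nabla)$ with Dirichlet boundary conditions, and let
$(\lambda_j,\varphi_j)$ be its orthonormal eigensystem. Put
$w_j=\iprod{w,\varphi_j}$. For $|s|\le1$, the space $\dot H^s$ has the norm
$\|w\|_s^2=\sum_j\lambda_j^sw_j^2$. Thus $\dot H^1=H^1_0(\Omega)$ with
$\|w\|_1^2=\iprod{\kappa_0\nabla w,\nabla w}$, and
$\dot H^{-1}=H^{-1}(\Omega)$. By interpolation, a different choice of $\kappa_0$
gives equivalent norms.

Given $u_0\in L_2(\Omega)$, $g\in L_1((0,T);L_2(\Omega))$ and
$f\in L_1((0,T);\dot H^{-1})$, we seek $v\in L_1((0,T);\dot H^1)$ such that
\begin{equation}\label{eq:ref}
u+A\FI^1v=u_0+\FI^1(g+f),\qquad u=\FI^{1-\alpha}v.
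\end{equation}
Each mode satisfies a scalar Volterra equation, whose unique integrable solution
is, by \eqref{eq:ident},
\begin{equation}\label{eq:modes}
\lambda_jv_j=u_{0j}r_{\lambda_j}+r_{\lambda_j}*(g_j+f_j),\qquad
u_j=u_{0j}e_{\lambda_j}+e_{\lambda_j}*(g_j+f_j).
\end{equation}
So \eqref{eq:ref} has at most one solution. For $0\le s\le1$, Minkowski's
inequality and \eqref{eq:decay} give
\begin{equation}\label{eq:Hs}
\|u(t)\|_s\le\frac{\|u_0\|}{t^{\alpha s/2}}
+\int_0^t\frac{\|g(\tau)\|\,d\tau}{(t-\tau)^{\alpha s/2}}
+\int_0^t\frac{\|f(\tau)\|_{-1}\,d\tau}{(t-\tau)^{\alpha(1+s)/2}}.
\end{equation}

For a gauge $m$, let $\cF_m$ be the Hilbert space of functions
$f:(0,T)\to\dot H^{-1}$ with $\int_0^T\|f\|_{-1}^2h^{-1}\,dt<\infty$. By
\eqref{eq:h}, it lies between $L_2((0,T);\dot H^{-1})$ and
$L_1((0,T);\dot H^{-1})$.

\begin{lemma}\label{lem:ref}
Let $m$ be a gauge, and assume one of the following:
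\begin{enumerate}
\item[(a)] $f=0$, $m\ge\|u_0\|\dirac+\|g\|\,dt$, and $\mu=m$;
\item[(b)] $u_0=0$, $g=0$, $f\in\cF_m$, and $d\mu=\|f\|_{-1}^2h^{-1}\,dt$.
\end{enumerate}
Then \eqref{eq:ref} has a solution, with $u\in C([0,T];L_2(\Omega))$. For
$0<t\le T$ and $0<\gamma\le1$,
\begin{equation}\label{eq:two}
\|u(t)\|^2\le m[0,t)\,\mu[0,t),\qquad
\FI^\gamma\bigl(\|v\|_1^2/h\bigr)(t)
 \le\max\{1,\alpha/\gamma\}\,(\omega_\gamma*\mu)(t).
\end{equation}
Moreover, if $\beta>0$, $d\pi=e^{-\beta t}h^{-1}\,dt$ and
$\mu_\beta=\int e^{-\beta t}\,d\mu$, then
\begin{equation}\label{eq:exp}
\int_0^T\|v\|_1^2\,d\pi\le\mu_\beta,\qquad
\int_0^T\|v\|^2\,d\pi\le\frac{\mu_\beta}{\beta^\alpha},\qquad
\int_0^T\|u\|^2\,d\pi\le\frac{\mu_\beta}{\beta\,\omega_\alpha(T)}.
\end{equation}
\end{lemma}
\begin{proof}
In case (a), put $\mu_j=u_{0j}^2\|u_0\|^{-1}\dirac+g_j^2\|g\|^{-1}dt$, with
$0/0=0$. In case (b), put $d\mu_j=f_j^2(\lambda_jh)^{-1}dt$. In both cases
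$\sum_j\mu_j\le\mu$. For any non-negative kernel $\varrho$, the Cauchy--Schwarz
inequality gives, in the respective cases,
\[
(u_{0j}\varrho+\varrho*g_j)^2\le(\varrho*m)(\varrho*\mu_j),\qquad
(\varrho*f_j)^2\le(\lambda_j\varrho*h)(\varrho*\mu_j).
\]
Take $\varrho=r_{\lambda_j}$ and then $\varrho=e_{\lambda_j}\le1$. By
\eqref{eq:modes} and \eqref{eq:super}, in both cases
\begin{equation}\label{eq:key}
\lambda_jv_j^2/h\le r_{\lambda_j}*\mu_j\quad\text{a.e.,}\qquad
u_j(t)^2\le m[0,t)\,\mu_j[0,t).
\end{equation}
Summing over $j$ and using Lemma~\ref{lem:cheb}, we obtain \eqref{eq:two}. The
choice $\gamma=1$, with \eqref{eq:h}, shows that $v\in L_1((0,T);\dot H^1)$. Each
$u_j$ is continuous and $\sum_j\sup u_j^2\le|m|\,|\mu|$, so $u$ is continuous.
The first two bounds in \eqref{eq:exp} follow from \eqref{eq:key}, because
$\int_0^\infty e^{-\beta t}r_\lambda\,dt\le\min\{1,\lambda\beta^{-\alpha}\}$. The
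third holds because $\|u(t)\|^2/h(t)\le\mu[0,t)/\omega_\alpha(T)$.
\end{proof}

Near the time of observation we need the sharp constant.

\begin{lemma}\label{lem:near}
Let $J=(t-\delta,t)\subseteq(0,T)$, $t<t'<t+\delta$, $0<\gamma\le1$ and
$w(\tau)=\omega_\gamma(t'-\tau)$. Suppose that $u_0=0$, $g=0$, and that
$f\in L_2((0,T);\dot H^{-1})$ vanishes outside $J$. Then, with
$C=C(\alpha,\gamma)$,
\[
\int_Jw\|v\|_1^2\,d\tau\le\cN_\alpha(\gamma)^2\int_Jw\|f\|_{-1}^2\,d\tau,\qquad
\int_Jw\|v\|^2\,d\tau\le C\delta^\alpha\int_Jw\|f\|_{-1}^2\,d\tau.
\]
\end{lemma}
\begin{proof}
We have $\lambda_j^{1/2}v_j=r_{\lambda_j}*(\lambda_j^{-1/2}f_j)$, and the
substitution $\sigma=t'-\tau$ turns this convolution into $\cR_{\lambda_j}$.
This gives the first estimate. Next,
$(\lambda_jv_j)^2\le r_{\lambda_j}*f_j^2\le\lambda_j\FI^\alpha(f_j^2)$, so
$\|v\|^2\le\FI^\alpha(\|f\|_{-1}^2)$. The second estimate follows because
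$\omega_{\gamma+\alpha}\le C\delta^\alpha\omega_\gamma$ on $(0,2\delta)$.
\end{proof}

\section{The weak solution}\label{sec:weak}

We call $u\in C([0,T];L_2(\Omega))$ a \emph{weak solution} of
\eqref{eq:pde}--\eqref{eq:bc} if \eqref{eq:weak} holds with a function
$v\in L_1((0,T);H^1_0(\Omega))$ of finite energy, meaning that
\begin{equation}\label{eq:energy}
\int_0^T\frac{\|\nabla v\|^2}{h_m}\,dt<\infty\quad\text{for some gauge $m$.}
\end{equation}
For example, the gauge $m=\dirac$ corresponds to the weight $t^{1-\alpha}$. When
$\alpha=1$, condition \eqref{eq:energy} is the usual requirement
$u\in L_2((0,T);H^1_0(\Omega))$. The condition persists if $m$ is increased, so
any two weak solutions have a common gauge.

Put $\cK v=(A-K_1)v-K_2\FI^{1-\alpha}v$. Then \eqref{eq:weak} is the reference
equation with $f=\cK v$. At times for which \eqref{eq:contrast} holds,
\begin{equation}\label{eq:K}
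\|\cK v\|_{-1}\le k\|v\|_1+L\bigl(\|v\|+\|u\|\bigr).
\end{equation}
Here $L$ depends only on the bounds for $\vec F$, $\vec G$, $a$, $b$ and
$\kappa_0^{-1}$, and on the Poincar\'e constant of $\Omega$. If the lower-order
coefficients vanish, then $L=0$.

For later use, the existence theorem allows an additional source term $g^*$.

\begin{theorem}\label{thm:exist}
Assume \eqref{eq:coeff}, and choose $\kappa_0$ and $k$ satisfying
\eqref{eq:contrast}. Let $u_0\in L_2(\Omega)$, $g\in L_1((0,T);L_2(\Omega))$ and
$g^*\in L_2((0,T);\dot H^{-1})$. Then \eqref{eq:pde}--\eqref{eq:bc}, with source
term $g+g^*$, has a unique weak solution, and it has the following properties.
\begin{enumerate}
\item For $0\le t\le T$,
\[
\|u(t)\|\le C\biggl(\|u_0\|+\int_0^t\|g\|\,d\tau
 +\|g^*\|_{L_2((0,t);\dot H^{-1})}\biggr).
\]
\item If $g^*=0$, then $\int_0^T\|v\|_1^2h^{-1}\,dt\le C|m|$ for every gauge
$m\ge\|u_0\|\dirac+\|g\|\,dt$.
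\end{enumerate}
The constant $C$ depends only on $k$, $L$, an upper bound for $T$ and a positive
lower bound for $\alpha$.
\end{theorem}
\begin{proof}
Fix a gauge $m\ge\|u_0\|\dirac+\|g\|\,dt$. Let $v^0$ be the solution from case
(a) of Lemma~\ref{lem:ref}, and for $f\in\cF_m$ let $v^f$ be the solution from
case (b). If $u$ is a weak solution with gauge $m$, then $f=g^*+\cK v$ belongs
to $\cF_m$ by \eqref{eq:K} and \eqref{eq:h}. Uniqueness for \eqref{eq:ref} then
gives $v=v^0+v^f$, so
\begin{equation}\label{eq:fixed}
f=g^*+\cK v^0+\cK v^f.
\end{equation}
Conversely, every solution $f\in\cF_m$ of \eqref{eq:fixed} yields a weak
solution.

Equip $\cF_m$ with the norm $|f|_\beta=(\int_0^T\|f\|_{-1}^2\,d\pi)^{1/2}$. By
\eqref{eq:exp} and \eqref{eq:K},
\[
|\cK v^f|_\beta\le\theta|f|_\beta,\qquad|\cK v^0|_\beta\le\theta|m|^{1/2},
\qquad\theta=k+L\beta^{-\alpha/2}+L\bigl(\beta\omega_\alpha(T)\bigr)^{-1/2}.
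\]
Choose $\beta\ge1$ so large that $\theta\le(1+k)/2$. The right-hand side of
\eqref{eq:fixed} is then a contraction, so there is exactly one weak solution
with gauge $m$. Since $m$ can be increased at will, the weak solution is unique.

Suppose also that $m(\{0\})\ge\|g^*\|_{L_2((0,T);\dot H^{-1})}$. Then
$|g^*|_\beta^2\le|m|/\omega_\alpha(T)$ by \eqref{eq:h}, and hence
$\int_0^T\|f\|_{-1}^2h^{-1}dt\le C|m|$. Now \eqref{eq:two} with $\gamma=1$ gives
property 2, as well as $\|u(t)\|\le C|m|$. Taking the infimum over the
admissible $m$, and replacing $T$ by $t$, we obtain property 1.
\end{proof}

Under the hypotheses of \cite{MMAK}, our solution belongs to the uniqueness
class of that paper, because $\FI^\alpha\nabla u=\FI^1\nabla v$ is continuous.
The two weak solutions therefore coincide.

In the smoothing estimate, the contrast matters only shortly before the time of
observation.

\begin{theorem}\label{thm:smooth}
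Assume \eqref{eq:coeff}, let $g^*=0$, and let $0\le s\le1$, $0<t\le T$ and
$T_0>0$. Suppose that \eqref{eq:contrast} holds at times in
$(t-T_0,t)\cap(0,T)$, with $k$ satisfying \eqref{eq:cond}. Then the weak
solution satisfies \eqref{eq:smooth}, and $u(t)\in\dot H^s$ whenever the
right-hand side is finite.

The constant depends only on $\alpha$, $s$, $k$, $T$, $T_0$, the Poincar\'e
constant of $\Omega$, and the boundedness and ellipticity constants of the
coefficients and of $\kappa_0$. If $L=0$ and \eqref{eq:contrast} holds
throughout $(0,T)$, it depends only on $\alpha$, $s$, $k$ and $T$.
\end{theorem}
\begin{proof}
Choose $\gamma\in(\gamma_\alpha(k),1]$ with $\alpha(1+s)+\gamma<2$. By
Lemma~\ref{lem:gamma}, $k\cN_\alpha(\gamma)<1$. We work on the interval $[0,t]$.

Assume first that $g=0$ on $(t/2,t)$. Put $D=\|u_0\|+\int_0^t\|g\|\,d\tau$, which
we may take to be positive, and let $m=D\dirac+\|g\|\,d\tau$ and $f=\cK v$. At
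all times we have $\|f\|_{-1}\le C\|v\|_1+CL\|u\|$. So Theorem~\ref{thm:exist}
and \eqref{eq:h} give
\begin{equation}\label{eq:basic}
\sup_{[0,t]}\|u\|\le CD,\qquad\int_0^t\frac{\|f\|_{-1}^2}{h}\,d\tau\le CD,\qquad
\int_0^t\|f\|_{-1}\,d\tau\le CDt^{\alpha/2}.
\end{equation}
Let $\delta=\epsilon t$ and $J=(t-\delta,t)$, where
$\epsilon\le\min\{1/4,T_0/T\}$ is fixed below. Since $m$ is supported in
$[0,t/2]$, we have $h\le CDt^{\alpha-1}$ on $J$. Thus, with $t'$ and $w$ as in
Lemma~\ref{lem:near}, the quantity
\[
X=\biggl(\int_Jw\|f\|_{-1}^2\,d\tau\biggr)^{1/2}
\]
is finite. Split $v=v^{\rm near}+v^{\rm far}$, where $v^{\rm near}$ solves
\eqref{eq:ref} with data $(0,0,f1_J)$ and $v^{\rm far}$ solves it with data
$(u_0,g,f1_{(0,t-\delta)})$. The two cases of Lemma~\ref{lem:ref} that make up
$v^{\rm far}$ involve measures $\mu$ supported in $[0,t-\delta]$ and of mass at
most $CD$. Since $w(\tau)\le\omega_\gamma(t-\tau)$, the second bound in
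\eqref{eq:two} yields
\[
\int_Jw\|v^{\rm far}\|_1^2\,d\tau\le CDt^{\alpha-1}\,\omega_\gamma(\delta)D
\le C_\epsilon D^2t^{\alpha+\gamma-2}.
\]
Also, $\int_Jw\|u\|^2\,d\tau\le CD^2t^\gamma\le CD^2t^{\alpha+\gamma-2}$. We
insert these bounds in \eqref{eq:K}, using the Poincar\'e inequality for the
term $L\|v^{\rm far}\|$ and Lemma~\ref{lem:near} for $v^{\rm near}$, and find
that
\[
X\le\bigl(k\cN_\alpha(\gamma)+CL(\epsilon T)^{\alpha/2}\bigr)X
 +C_\epsilon Dt^{(\alpha+\gamma)/2-1}.
\]
Fix $\epsilon$ so that the factor multiplying $X$ on the right is less than $1$.
Absorbing that term and letting $t'\downarrow t$, we obtain
\begin{equation}\label{eq:X}
\int_J(t-\tau)^{\gamma-1}\|f\|_{-1}^2\,d\tau\le CD^2t^{\alpha+\gamma-2}.
\end{equation}

Now apply \eqref{eq:Hs}. Its first two terms are at most $CDt^{-\alpha s/2}$. By
\eqref{eq:basic}, so is the part of the third term over $(0,t-\delta)$. By
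\eqref{eq:X} and the Cauchy--Schwarz inequality, the part over $J$ is at most
\[
CDt^{(\alpha+\gamma)/2-1}
\biggl(\int_0^\delta\sigma^{1-\gamma-\alpha(1+s)}\,d\sigma\biggr)^{1/2}
\le CDt^{-\alpha s/2},
\]
where the integral converges by our choice of $\gamma$. Hence
$\|u(t)\|_s\le CDt^{-\alpha s/2}$.

For a general $g$, put $t_n=t-2^{-n}t$ and $g_n=g1_{(t_n,t_{n+1})}$ for $n\ge0$.
Solve the problem with initial time $t_n$, zero initial data and source $g_n$,
and extend the solution by zero to $[0,t_n]$. This produces the weak solution
$u^{(n)}$ for the data $(0,g_n)$; a gauge for it is $\dirac$ plus the translated
gauge. The case already treated gives
\[
\|u^{(n)}(t)\|_s\le C(t-t_n)^{-\alpha s/2}\int_{t_n}^{t_{n+1}}\|g\|\,d\tau
\le C\int_{t_n}^{t_{n+1}}(t-\tau)^{-\alpha s/2}\|g\|\,d\tau.
\]
By Theorem~\ref{thm:exist}, the series $\sum_nu^{(n)}(t)$ converges in
$L_2(\Omega)$ to the solution with data $(0,g)$. Summing, and adding the
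contribution of $u_0$, we arrive at \eqref{eq:smooth}.
\end{proof}

\begin{corollary}\label{cor:main}
Under \eqref{eq:coeff}, the estimate \eqref{eq:smooth} holds for $0<t\le T$ in
each of the following cases:
\begin{enumerate}
\item $0\le s\le\min\{1,2/\alpha-2\}$, which includes $s=1$ if $\alpha\le2/3$;
\item $s=1$, and \eqref{eq:contrast} holds with $k^2<2/\alpha-2$;
\item $s=1$, $\alpha<1$, and $\kappa\in C([0,T];L_\infty(\Omega)^{d\times d})$
is symmetric.
\end{enumerate}
In each case with $s=1$, the bound $\|g(t)\|\le Mt^{\eta-1}$ implies
\eqref{eq:old}.
\end{corollary}
\begin{proof}
The first two cases follow from $\gamma_\alpha(k)\le\alpha k^2<\alpha$. In the
third, take $\kappa_0=\kappa(\cdot,t)$; by uniform continuity, $k$ is as small
as we please when $T_0$ is small. Finally,
$\int_0^t(t-\tau)^{-\alpha/2}\tau^{\eta-1}\,d\tau=Ct^{\eta-\alpha/2}$.
\end{proof}

\section{Sharpness of the smoothing estimate}\label{sec:sharp}

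In this section $T=1$, the lower-order coefficients vanish, and $\|\cdot\|_s$ is
defined using the Dirichlet Laplacian. We set $\|w\|_s=\infty$ if
$w\notin\dot H^s$.

The proof of Theorem~\ref{thm:smooth} used the pointwise condition
\eqref{eq:contrast} only through its consequence \eqref{eq:K} for $L_2$-norms.
In high dimensions nothing is lost in that step, because of the following
consequence of the law of large numbers.

\begin{lemma}\label{lem:lln}
Let $\lambda_0,\dots,\lambda_p>0$. There is a sequence of cubes $\Omega$, of
varying dimension, each carrying a function $\Phi$ with $\|\Phi\|=1$, functions
$\Psi_0,\dots,\Psi_p\in H^2(\Omega)\cap H^1_0(\Omega)$, and measurable vector
fields $\vec W_0,\dots,\vec W_p$ that are orthonormal at almost every point,
such that along the sequence
\[
\iprod{\Psi_i,\Psi_j}\to\delta_{ij},\qquad
\|\Delta\Psi_j+\lambda_j\Psi_j\|\to0,\qquad
\|\lambda_j^{-1/2}\nabla\Psi_j-\Phi\vec W_j\|\to0.
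\]
\end{lemma}
\begin{proof}
Let $d=(p+1)n$, and divide the coordinates into blocks $S_0,\dots,S_p$ of size
$n$. On $\Omega=(-R,R)^d$, put
\[
\Phi=R^{-d/2}\prod_{l=1}^d\cos\frac{\pi x_l}{2R},\qquad
\psi_j=\sqrt{\frac2n}\sum_{l\in S_j}\sin(\lambda_j^{1/2}x_l),\qquad
\Psi_j=\Phi\psi_j,\qquad\vec W_j=\frac{\nabla\psi_j}{|\nabla\psi_j|}.
\]
The fields $\vec W_j$ are orthonormal because the blocks are disjoint. Fix $n$
and let $R\to\infty$. Then $\|\nabla\Phi\|$ and $\|\Delta\Phi\|$ tend to zero,
and hence so do $\|\Delta\Psi_j+\lambda_j\Psi_j\|$ and
$\|\nabla\Psi_j-\Phi\nabla\psi_j\|$. Under the probability measure
$\Phi^2\,dx$, the coordinates are independent and symmetrically distributed,
and the mean of $\cos cx_l$ tends to zero for each $c\ne0$. Therefore
$\iprod{\Psi_i,\Psi_j}\to\delta_{ij}$. Using $|y-1|\le|y^2-1|$ for $y\ge0$, we
also get
\[
\|\lambda_j^{-1/2}\Phi\nabla\psi_j-\Phi\vec W_j\|^2
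\le\int_\Omega\Phi^2\biggl(\frac1n\sum_{l\in S_j}\cos(2\lambda_j^{1/2}x_l)
\biggr)^2dx\to\frac1{2n}.
\]
It remains to let $n\to\infty$, with $R=R(n)$ sufficiently large.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $0<k<1$ and $0\le s\le1$, and suppose that
$\alpha(1+s)+\gamma_\alpha(k)\ge2$. For every $C_0>0$ there are a dimension $d$,
a cube $\Omega\subseteq\R^d$, a symmetric $\kappa$ with $|\kappa-I|\le k$, and
$u_0\in L_2(\Omega)$, such that the weak solution with $g=0$ satisfies
$\|u(1)\|_s>C_0\|u_0\|$.
\end{theorem}
\begin{proof}
Put $\gamma=\gamma_\alpha(k)$. Since $\gamma<\alpha$, the hypothesis forces
$\alpha>2/3$, and so $r_1\in L_2(0,\infty)$. By Lemma~\ref{lem:gamma}, there is
$\phi\ge0$ such that $\phi$ and $\psi=\cR_1\phi$ have norms $k$ and $1$ in
$\cY_\gamma$. The function $\psi$ is bounded on $(0,1)$, since there
$\psi^2\le k^2\int_0^\infty r_1(z)^2(1+z)\,dz<\infty$.

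\emph{Step 1: a continuum of modes.} Let $d\nu=\rho^{\gamma-1}d\rho$ on
$(1,\infty)$, and write $|\cdot|_\nu$ for the norm of $L_2(d\nu)$. For
$\rho\ge1$ and $0<t<1$, put $\lambda=\rho^\alpha$, $\sigma=1-t$ and
\[
q(\rho,t)=\phi(\rho\sigma),\qquad y(\rho,\cdot)=r_\lambda*q(\rho,\cdot).
\]
By scaling,
\[
0\le y(\rho,t)=\psi(\rho\sigma)-\zeta(\rho,t),\quad\text{where}\quad
\zeta(\rho,t)=\int_1^\infty r_\lambda(z-\sigma)\phi(\rho z)\,dz\ge0.
\]
Consequently,
\begin{equation}\label{eq:qy}
|q(\cdot,t)|_\nu^2\le k^2\sigma^{-\gamma},\qquad
|y(\cdot,t)|_\nu^2\le\sigma^{-\gamma},
\end{equation}
and the boundedness of $\psi$ on $(0,1)$ gives
$\int\psi(\rho\sigma)^2\,d\nu\ge\sigma^{-\gamma}-C$. For $\sigma\le1/2$,
\eqref{eq:decay} and the Cauchy--Schwarz inequality give
$\zeta\le C\rho^{-\alpha-\gamma/2}$. Splitting the integral at $\rho=1/\sigma$,
we find that
\[
\int\psi(\rho\sigma)\zeta\,d\nu
\le C\int_1^{1/\sigma}\rho^{\gamma/2-\alpha-1}\,d\rho
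+C\sigma^{-\gamma/2}\biggl(\int_{1/\sigma}^\infty\rho^{-2\alpha-1}\,d\rho
\biggr)^{1/2}\le C.
\]
Thus $|y(\cdot,t)|_\nu^2\ge\sigma^{-\gamma}-C$ for $\sigma\le1/2$, and this bound
is trivial for $\sigma>1/2$. Since $r_1\ge r_1(1)>0$ on $(0,1)$, we can fix
$H>0$ so that $Y_0=Hr_1$ satisfies
\begin{equation}\label{eq:constraint}
|q(\cdot,t)|_\nu^2\le k^2\bigl(|y(\cdot,t)|_\nu^2+Y_0(t)^2\bigr)
\quad\text{for $0<t<1$.}
\end{equation}
On the other hand, let
\[
U(\rho)=\lambda^{1/2}\bigl(e_\lambda*q(\rho,\cdot)\bigr)(1)
=\rho^{\alpha/2-1}\int_0^\rho e_1(z)\phi(z)\,dz.
\]
Then $\int\rho^{\alpha s}U^2\,d\nu=\infty$, because $\alpha(1+s)+\gamma\ge2$.
Choose $\bar\rho$ with $\int_1^{\bar\rho}\rho^{\alpha s}U^2\,d\nu>(C_0H+2)^2$.

\emph{Step 2: finitely many modes.} Let $\epsilon>0$. The maps
$\rho\mapsto q(\rho,\cdot)$ and $\rho\mapsto y(\rho,\cdot)$ are continuous into
$L_2(0,1)$, and $q^2+y^2$ is integrable with respect to $d\nu\,dt$ by
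\eqref{eq:qy}. The $\nu$-integrals in \eqref{eq:constraint} can therefore be
approximated in $L_1(0,1)$ by Riemann sums, with nodes
$\rho_1,\dots,\rho_p\ge1$ and weights $c_j^2$. Put $\lambda_0=1$, $Q_0=0$,
$U_0=He_1$ and, for $1\le j\le p$,
\[
\lambda_j=\rho_j^\alpha,\qquad Q_j=c_jq(\rho_j,\cdot),\qquad
Y_j=c_jy(\rho_j,\cdot),\qquad U_j=\lambda_j^{1/2}e_{\lambda_j}*Q_j.
\]
Since $U_j(1)=c_jU(\rho_j)$, the Riemann sums can be chosen so that the vectors
$Q=(Q_j)$ and $Y=(Y_j)$ in $\R^{p+1}$ satisfy
\[
\int_0^1\bigl(|Q|^2-k^2|Y|^2\bigr)_+\,dt\le\epsilon^2,\qquad
\Sigma^2:=\sideset{}{'}\sum\lambda_j^sU_j(1)^2>(C_0H+2)^2.
\]
The prime indicates summation over those $j\ge1$ for which
$\rho_j\le\bar\rho$. By \eqref{eq:ident}, for $0\le j\le p$,
\begin{equation}\label{eq:ode}
U_j=\FI^{1-\alpha}(\lambda_j^{-1/2}Y_j),\qquad U_j'=\lambda_j^{1/2}(Q_j-Y_j).
\end{equation}
Let $\tilde Q=\min\{1,k|Y|/|Q|\}\,Q$. Let $B(t)$ be $|\tilde Q|/|Y|$ times the
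reflection that exchanges the directions of $Y$ and $\tilde Q$, or times the
identity if these directions agree or $\tilde Q=0$. Then $B$ is measurable and
symmetric, with $|B|\le k$ and $BY=\tilde Q$. Since
$|Q-\tilde Q|^2\le(|Q|^2-k^2|Y|^2)_+$, we have
$\|Q-BY\|_{L_2(0,1)}\le\epsilon$.

\emph{Step 3: the diffusivity.} Apply Lemma~\ref{lem:lln}, and let $o(1)$ refer
to the sequence of cubes. Define
\[
\kappa=I-\sum_{i,j}B_{ij}(t)\,\vec W_i\otimes\vec W_j,\qquad
\tilde u=\sum_jU_j\Psi_j,\qquad\tilde v=\sum_j\lambda_j^{-1/2}Y_j\Psi_j,
\]
and $\vec Z=\sum_j\lambda_j^{-1/2}(Y_j-Q_j)\nabla\Psi_j$. Then $\kappa$ is
symmetric with $|\kappa-I|\le k$. Also $\tilde u=\FI^{1-\alpha}\tilde v$ and
$\tilde v\in L_2((0,1);H^1_0(\Omega))$. By \eqref{eq:ode}, in the norm of
$L_2(\Omega\times(0,1))$,
\[
\partial_t\tilde u=\nabla\cdot\vec Z+o(1),\qquad
\vec Z-\kappa\nabla\tilde v=\Phi\sum_j(BY-Q)_j\vec W_j+o(1).
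\]
So $\tilde u$ is the weak solution with initial data $u_0=H\Psi_0$ and a source
$g+g^*$, where $g$ has norm $o(1)$ in $L_1((0,1);L_2(\Omega))$ and $g^*$ has norm
at most $\epsilon+o(1)$ in $L_2((0,1);\dot H^{-1})$. Let $u$ be the weak solution
with the same initial data and no source. Theorem~\ref{thm:exist} gives
\[
\|u(1)-\tilde u(1)\|\le C_1\epsilon+o(1),
\]
where $C_1$ depends only on $\alpha$ and $k$.

Finally, put $w=\sum'\lambda_j^{s/2}U_j(1)\Psi_j$, so that $\|w\|=\Sigma+o(1)$.
We have $|z^{s/2}-\lambda^{s/2}|\le|z-\lambda|$ for $z\ge0$ and $\lambda\ge1$,
so the spectral theorem gives
$(-\Delta)^{s/2}w=\sum'\lambda_j^sU_j(1)\Psi_j+o(1)$ in $L_2(\Omega)$. Hence
\[
\|u(1)\|_s\|w\|\ge\iprod{u(1),(-\Delta)^{s/2}w}
\ge\Sigma^2-C_1\epsilon\bar\rho^{\alpha s/2}\Sigma-o(1).
\]
If $\epsilon$ is chosen with $C_1\epsilon\bar\rho^{\alpha s/2}\le1$, then
$\|u(1)\|_s\ge C_0H+1-o(1)$, whereas $\|u_0\|=H+o(1)$.
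\end{proof}

Our last theorem concerns a fixed dimension. It shows that case 1 of
Corollary~\ref{cor:main} is optimal when $d\ge2$, and that the loss
$\gamma_\alpha(k)$ has the correct order as $k\to0$ for every $d$.

\begin{theorem}\label{thm:example}
Let $\Omega=(0,\pi)^d$, $u_0=\prod_{i=1}^d\sin x_i$, $g=0$ and $0\le s\le1$. In
each of the following cases there is a diagonal $\kappa$ satisfying
\eqref{eq:coeff}, smooth in $x$ and piecewise constant in $t$ on $[0,1)$, such
that $u(1)\notin\dot H^s$.
\begin{enumerate}
\item $d\ge2$ and $s>2/\alpha-2$. If $s=1$, then moreover
$u(1)\notin BV(\Omega)$.
\item $d\ge1$, $0<k<1$ and $\alpha(1+s)+c_dk^2\ge2$, where $c_d>0$ depends only
on $d$. In this case $|\kappa-I|\le k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ell\ge3$ be an integer, and put $\sigma_n=\ell^{-2n/\alpha}$,
$t_n=1-\sigma_n$ and $J_n=(t_n,t_{n+1})$ for $n\ge0$. For
$\xi\in\Xi=(1,\dots,1)+\ell\mathbb Z^d$, let $\varphi_\xi=\prod_i\sin\xi_ix_i$.
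Because $\ell\ge3$, these are mutually orthogonal Dirichlet eigenfunctions. With
$\be_i$ the coordinate vectors, and for $n\ge1$,
\[
\cos(\ell^nx_i)\,\varphi_\xi
=\tfrac12\bigl(\varphi_{\xi+\ell^n\be_i}+\varphi_{\xi-\ell^n\be_i}\bigr).
\]

\emph{Case 1.} Let $i(n)$ equal $1$ for even $n$ and $2$ for odd $n$, and let
$\epsilon=1/(48(d+1))$. Take $\kappa=\epsilon I$ on $J_0$, and
\[
\kappa=\epsilon I+\epsilon\ell^2\bigl(1-\cos\ell^nx_{i(n)}\bigr)\,
\be_{i(n-1)}\otimes\be_{i(n-1)}\quad\text{on $J_n$, for $n\ge1$.}
\]
For $t\in J_n$ and $n\ge1$,
\[
K_1\varphi_\xi=\vartheta_\xi\varphi_\xi-\tfrac12\epsilon\ell^2\xi_{i(n-1)}^2
\bigl(\varphi_{\xi+\ell^n\be_{i(n)}}+\varphi_{\xi-\ell^n\be_{i(n)}}\bigr),
\qquad\vartheta_\xi=\epsilon\bigl(|\xi|^2+\ell^2\xi_{i(n-1)}^2\bigr);
\]
on $J_0$ we put $\vartheta_\xi=\epsilon|\xi|^2$. With
$\kappa_0=\epsilon(1+2\ell^2)I$, the operator $\cK$ preserves the closed cone of
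series $\sum_{\xi\in\Xi}c_\xi\varphi_\xi$ with $c_\xi\ge0$. So does the solution
formula \eqref{eq:modes}. Solving \eqref{eq:fixed} by iteration, we conclude
that $v=\sum_{\xi\in\Xi}v_\xi\varphi_\xi$ with every $v_\xi\ge0$. These
coefficients satisfy
\begin{equation}\label{eq:scalar}
v_\xi+\FI^\alpha(\vartheta_\xi v_\xi)=u_{0\xi}\,\omega_\alpha+\FI^\alpha p_\xi,
\end{equation}
where $p_\xi=0$ on $J_0$, and
$p_\xi=\frac12\epsilon\ell^2\xi_{i(n-1)}^2
(v_{\xi+\ell^n\be_{i(n)}}+v_{\xi-\ell^n\be_{i(n)}})$ on $J_n$.

With $\Lambda=\sup_t\vartheta_\xi$, equation \eqref{eq:scalar} is equivalent to
\[
\Lambda v_\xi=u_{0\xi}r_\Lambda
+r_\Lambda*\bigl(p_\xi+(\Lambda-\vartheta_\xi)v_\xi\bigr).
\]
This is solved in $L_1(0,1)$ by a Neumann series of positive operators. Hence
the solution of \eqref{eq:scalar} increases with $p_\xi$ and $u_{0\xi}$, and is
at least $u_{0\xi}r_\Lambda/\Lambda$.

Put $\xi^0=(1,\dots,1)$ and $\xi^n=\xi^{n-1}+\ell^n\be_{i(n)}$. All components
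of $\xi^n$ lie in $[1,2\ell^n]$, and $\xi^n_{i(n)}\ge\ell^n$. Let $a_n$ be the
essential infimum of $v_{\xi^n}$ on $(t_{n+1},1)$; we have just seen that
$a_0>0$. For $n\ge1$ we have
$p_{\xi^n}\ge\eta:=\frac12\epsilon\ell^{2n}a_{n-1}$ on $J_n$. Therefore
$v_{\xi^n}\ge z$, where
\[
z+\FI^\alpha(\vartheta_{\xi^n}z)=\eta\,\FI^\alpha1_{J_n}.
\]
The function $z$ vanishes before $t_n$, and
$0\le z\le\bar z:=\eta\,\omega_{\alpha+1}(\sigma_n)$. The coefficient
$\vartheta_{\xi^n}$ is at most $4(d+1)\epsilon\ell^{2n}$ on $J_n$, and at most
$4(d+1)\epsilon\ell^{2n+2}$ on $(t_{n+1},1)$. Since
$\ell^{-2n}\le\omega_{\alpha+1}(\sigma_n)\le2\ell^{-2n}$, it follows that
\[
\FI^\alpha(\vartheta_{\xi^n}z)\le16(d+1)\epsilon\bar z=\bar z/3.
\]
On $(t_{n+1},1)$ we also have
\[
\eta\,\FI^\alpha1_{J_n}\ge\eta\bigl(\omega_{\alpha+1}(\sigma_n)
-\omega_{\alpha+1}(\sigma_{n+1})\bigr)\ge8\bar z/9.
\]
Thus $a_n\ge\bar z/2\ge\epsilon a_{n-1}/4$. Because
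$u_\xi=\FI^{1-\alpha}v_\xi$ is continuous,
\[
\ell^{ns}u_{\xi^n}(1)\ge\ell^{ns}a_n\,\omega_{2-\alpha}(\sigma_{n+1})
\ge c\bigl(\tfrac14\epsilon\,\ell^{\,s+2-2/\alpha}\bigr)^n,
\]
with $c>0$ independent of $n$. As $\epsilon$ does not depend on $\ell$, we can
fix $\ell$ so large that the right-hand side tends to infinity. The sine
coefficients of a function in $\dot H^s$ are $O(|\xi|^{-s})$, and those of a
function in $BV(\Omega)$ are $O(|\xi|^{-1})$. This proves case 1.

\emph{Case 2.} We will choose $c_d\le2/3$, so that $\alpha\ge2/3$. Let $\ell=3$.
Take $\kappa=I$ on $J_0$, and $\kappa=I-k\cos(3^nx_1)\,\be_1\otimes\be_1$ on
$J_n$ for $n\ge1$. For $j\in1+3\mathbb Z$, put
$\chi_j=j^{-1}\varphi_{(j,1,\dots,1)}$, an eigenfunction with eigenvalue
$\lambda=j^2+d-1$. With $\kappa_0=I$,
\[
\cK\chi_j=\tfrac12k\bigl((j+3^n)^2\chi_{j+3^n}+(j-3^n)^2\chi_{j-3^n}\bigr)
\quad\text{on $J_n$, for $n\ge1$.}
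\]
As before, $v=\sum_jv_j\chi_j$ with every $v_j\ge0$. By \eqref{eq:modes}, we have
$v_1\ge c_0:=r_d(1)/d$ on $(0,1)$, and for $n\ge1$ and $t>t_{n+1}$,
\[
v_j(t)\ge\frac{k}{2d}\int_{J_n}r_\lambda(t-\tau)\,v_{j-3^n}(\tau)\,d\tau.
\]
Let $j=1+\sum_{l\in S}3^l$, where $S$ is a finite, non-empty set of positive
integers, and let $n=\max S$. Then $3^n\le j\le2\cdot3^n$, so
$\beta=\lambda9^{-n}$ lies in $[1,d+3]$. Moreover,
\[
\frac1{2d}\int_{J_n}r_\lambda(t-\tau)\,d\tau
\ge\frac4{9d}\,\sigma_nr_\lambda(\sigma_n)
=\frac4{9d}\,\beta E_{\alpha,\alpha}(-\beta)\ge c.
\]
Here $c\in(0,1]$ depends only on $d$, by continuity and positivity on the
compact set where $2/3\le\alpha\le1$ and $1\le\beta\le d+3$. Induction on $|S|$
gives $v_j\ge c_0(ck)^{|S|}$ on $(t_{n+1},1)$, and hence
$u_j(1)\ge c_0(ck)^{|S|}\omega_{2-\alpha}(\sigma_{n+1})$. Distinct sets $S$ give
distinct $j$. Summing over $S$, we obtain, for some $c'>0$,
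\[
\|u(1)\|_s^2\ge c'k^2\sum_{n\ge1}9^{-n(2/\alpha-1-s)}(1+c^2k^2)^{n-1}.
\]
The hypothesis gives $2/\alpha-1-s\le\frac32c_dk^2$, and
$\log(1+c^2k^2)\ge\frac12c^2k^2$. So the series diverges if
$c_d=c^2/(3\log9)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sharp} identifies the exact threshold for estimates that are
uniform in the dimension. For a prescribed $d$ and a prescribed contrast $k$,
our results only place the critical loss between $c_dk^2$ and
$\gamma_\alpha(k)$, and show that it tends to $\alpha$ as $k\to1$ when $d\ge2$
and $\alpha>2/3$. We do not determine its exact value, and we do not claim that
the threshold $2/3$ is optimal when $d=1$.
\end{remark}

\end{document}
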